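\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\DeclareMathOperator{\rank}{rank}

\title{Simpler Identity Tests and Lower Bounds for\\ Read-$k$ Oblivious Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Forbes, Saptharishi, Shpilka and Volk constructed hitting sets of size $2^{\tilde O(n^{1-1/2^{k-1}})}$ for polynomial-size read-$k$ oblivious algebraic branching programs with a known reading order. We give a short, self-contained proof of their theorem. It rests on one determinant and a greedy coloring, and it needs neither a structure theory of read-$k$ sequences nor a hitting set for read-once programs. The proof also lowers the exponent from $1-1/2^{k-1}$ to $1-1/k$.

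Two further short arguments recover their width lower bound, in the stronger form $\exp(n/2^{O(k)})$, and give a hitting set of size $2^{\tilde O(n^{1-1/(k+1)})}$ that works for all reading orders at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{polynomial identity testing} (PIT) problem we are given an algebraic computation and must decide, deterministically, whether its output is the zero polynomial. A \emph{white-box} test may inspect the computation. A \emph{black-box} test may only evaluate it, and so amounts to a \emph{hitting set}: a set of points on which no non-zero polynomial of the class vanishes identically. PIT is closely tied to lower bounds, and both problems are understood only for restricted models.

One such model is the read-once oblivious algebraic branching program (ROABP). Cutting an ROABP at any layer leaves two parts that share no variable and interact through few vertices. This leads to exponential lower bounds \cite{Nis91} and to quasipolynomial hitting sets \cite{FS13,AGKS15}. When each variable may be read $k\ge2$ times, the two parts can share all their variables.

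Anderson, Forbes, Saptharishi, Shpilka and Volk \cite{AFSSV} overcame this obstacle and obtained a subexponential identity test and an exponential lower bound for read-$k$ programs. The identity test is their main technical result. Its proof reduces the problem to ROABPs through a detailed study of the order in which the variables are read. In this work we give a direct proof in which that study is not needed.

\subsection{Computational Models}

\begin{definition}[Read-$k$ oblivious ABPs, \cite{Nis91,FS13}]
An \emph{algebraic branching program} (ABP) is a layered directed graph with a single source in the first layer, a single sink in the last, and a polynomial label on each edge. Its output is the sum, over source-to-sink paths, of the product of the labels on the path. Its \emph{width} is the largest number of vertices in a layer, and its \emph{degree} is the largest degree of a label.

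The ABP is \emph{oblivious} if each layer of edges \emph{reads} one variable, meaning that its labels are univariate polynomials in that variable. The sequence of variables read is the \emph{reading order}. The ABP is \emph{read-$k$} if no variable appears in this sequence more than $k$ times.
\end{definition}

\subsection{Our Results}

\paragraph{Lower Bounds:} The lower bound of \cite{AFSSV} is $\exp(n/k^{O(k)})$. We prove the following for the same polynomial, up to signs.

\begin{theorem}[proved in Section~\ref{sec:lb}]\label{thm:lb}
There is an explicit polynomial $Q_n$ in $3n$ variables, computed by a multilinear depth-$3$ circuit of size $O(n^2)$, such that for $n\ge 2k$ every read-$k$ oblivious ABP for $Q_n$ has width at least $2^{n/(48k^24^k)}$.
\end{theorem}

\paragraph{Identity Testing:} The main theorem of \cite{AFSSV} gives a hitting set for each fixed reading order, and hence a white-box test, of size and running time
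\begin{equation}\label{eq:old}
(nwd)^{\tilde O(n^{1-1/2^{k-1}})\cdot\exp(k^2)} .
\end{equation}
Our main contribution is a simple proof of the next theorem. Since $k\le 2^{k-1}$, it implies \eqref{eq:old} for every $k\ge1$, and the power of $n$ is strictly smaller for $k\ge3$.

\begin{theorem}[proved in Section~\ref{sec:known}]\label{thm:main}
Given a reading order, one can construct a hitting set for the $n$-variate, width-$w$, degree-$d$ read-$k$ oblivious ABPs with that order, whose size and construction time are
\[
(nwd)^{O(k^3n^{1-1/k}\log n+\log^2 n)} .
\]
In particular, read-$k$ oblivious ABPs have a deterministic white-box identity test with this running time, which inspects only the reading order.
\end{theorem}

It was asked in \cite{AFSSV} whether knowledge of the order can be dispensed with. A separate short argument shows that it can.

\begin{theorem}[proved in Section~\ref{sec:unknown}]\label{thm:bb}
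One can construct a single hitting set for all $n$-variate, width-$w$, degree-$d$ read-$k$ oblivious ABPs, in every reading order, whose size and construction time are $(knd)^{O(k^2n^{1-1/(k+1)}\log w)}$.
\end{theorem}

We do not revisit the two secondary results of \cite{AFSSV}, on repeated passes in one order and on sums of ROABPs.

\subsection{Related Work}

\paragraph{Algebraic Models}
The proof of \eqref{eq:old} in \cite{AFSSV} runs as follows. Repeated use of the Erd\H{o}s--Szekeres theorem finds $n^{1/2^{k-1}}$ variables on which every read is monotone. A recursive pruning, applied to each pair of reads, makes the reads ``regularly interleaving''. An analysis of such sequences bounds the evaluation dimension of every prefix, and Nisan's characterization \cite{Nis91} then yields an ROABP in the surviving variables. These variables are fixed using the hitting set of Agrawal, Gurjar, Korwar and Saxena \cite{AGKS15}, and the process is repeated on the rest. We know of no other proof, and ours uses none of these steps.

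Our starting point is instead the merge-and-reduce generator of Forbes and Shpilka \cite{FS13} for ROABPs. From it we take the idea of condensing a block to a few evaluation points, passing a curve through those points, and merging adjacent blocks. For $k=1$ our construction is a variant of theirs. The determinant in Lemma~\ref{lem:powers} is a multivariate form of the rank extractor of Gabizon and Raz \cite{GR08}; see also \cite{FS12,FSS14}. Classifying the variables by the blocks that read them, and the rank bound of Lemma~\ref{lem:rank}, appear in the \emph{lower bound} proof of \cite{AFSSV}. The new step is Lemma~\ref{lem:compress}, which lets merge-and-reduce proceed when the blocks share variables.

Lemma~\ref{lem:multiples} is the lower bound for multiples of Forbes, Shpilka, Tzameret and Wigderson \cite[Section 6.5]{FSTW16}, for which we include a direct proof. Theorem~\ref{thm:bb} combines it with the method of small-support shifts \cite{SV15,ASS13,FSS14}, and with the observation of Kabanets and Impagliazzo \cite{KI04} that a failed substitution exposes a factor. Much faster tests are known for special cases, such as sums of few ROABPs \cite{GKST15} and read-$4$ formulas \cite{KS26}.

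\paragraph{Boolean Models}
Cutting a read-$k$ program into blocks goes back to Okolnishnikova \cite{Oko91} and to Borodin, Razborov and Smolensky \cite{BRS93}. Dividing the blocks at random between two sides, as we do for Theorem~\ref{thm:lb}, is also a standard device \cite{Tha98,BJS01}. Reusing one seed in different parts of a program is the principle behind the generators of \cite{Nis92,INW94}. Gurjar and Volk \cite{GV17} built pseudorandom generators for boolean read-$k$ oblivious programs from the structure theorem of \cite{AFSSV}, with the same exponent $1-1/2^{k-1}$.

\subsection{Proof Technique}

Cut the program into $r$ blocks of equal length, and call the set of blocks that read a variable its \emph{type}. The variables of one type enter the computation through at most $k$ matrices of size $w\times w$. It follows that they can be restricted to a curve without making the polynomial zero, and so replaced by a single variable.

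The curve is described by one seed for each variable it replaces, and these seeds need only be absent from those $k$ matrices. Variables that never share a block may therefore use the same seed. By greedy coloring, the number of seeds is at most $k$ times the number of variables in \emph{one block}.

The first such step costs about $k^2n/r$ seeds. It leaves one variable per type, hence at most $r^{k-1}$ variables per block. We then merge adjacent blocks and repeat. For $k\ge2$ the later costs form a geometric series with sum $O(kr^{k-1})$, and $r\approx n^{1/k}$ balances the two terms.

The other two theorems use the fact that every non-zero multiple of $\prod_{j=1}^m(u_j-v_j)$ has rank at least $2^m$. In the lower bound, the factors come from the hard polynomial. In the black-box test, they come from substitutions that make the polynomial vanish.

\subsection{Organization}

Section~\ref{sec:prelim} introduces blocks and proves the rank bound. Section~\ref{sec:lb} proves the lower bound, Section~\ref{sec:pit} gives the identity tests, and Section~\ref{sec:open} lists open problems. The proof of Theorem~\ref{thm:main} consists of Section~\ref{sec:prelim} and Sections~\ref{sec:compress}--\ref{sec:known}, and can be read on its own.

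\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, take logarithms to base $2$, and assume $n,w\ge2$ and $k,d\ge1$. For a tuple $\vv=(v_1,\dots,v_m)$, we put $\vv^j=(v_1^j,\dots,v_m^j)$.

The field $\F$ is arbitrary. If it has too few elements for a construction, the hitting set is taken over an extension, as usual. Running times count field operations. We use the standard fact that a non-zero $s$-variate polynomial of degree less than $|\Gamma|$ in each variable does not vanish on all of $\Gamma^s$.

\subsection{ABPs and iterated matrix products}

Fix $k$ and $w$. The following definition records all the information about the reading order that we shall use.

\begin{definition}[Layouts]\label{def:layout}
A \emph{layout} on a set $X$ of variables is a sequence $(X_1,\dots,X_r)$ of subsets of $X$, called \emph{blocks}, such that each variable lies in at least one and at most $k$ blocks. Its \emph{load} is $\max_i|X_i|$. The \emph{type} of a variable $x$ is $\tau(x)=\{i: x\in X_i\}$.

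A polynomial $f$ over a field $\K$ \emph{fits} the layout if $f=(M_1\cdots M_r)_{1,1}$, where each $M_i$ is a $w\times w$ matrix over $\K[X_i]$.
\end{definition}

The output $f$ of an $n$-variate, width-$w$, degree-$d$ read-$k$ oblivious ABP is the $(1,1)$ entry of the product of the matrices of edge labels, each padded with zeros to size $w\times w$. By appending identity matrices we may assume that every variable is read exactly $k$ times, so that there are $kn$ factors. In particular, $\deg f\le knd$.

For any $r$, group the factors into $r$ consecutive runs of length at most $\lceil kn/r\rceil$, and let $X_i$ be the set of variables read in the $i$-th run. We call this \emph{cutting the ABP into $r$ blocks}. The resulting layout has load at most $\lceil kn/r\rceil$ and depends only on the reading order, and $f$ fits it.

\subsection{Rank}

Let $h$ be a polynomial, and let $\vu,\vv$ be disjoint tuples of variables. Following Nisan \cite{Nis91}, let $\rank_{\vu,\vv}(h)$ be the least $\rho$ for which
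\[
h=\sum_{i=1}^{\rho}p_i(\vu)\,q_i(\vv),
\]
where $p_i,q_i$ are polynomials over the field of rational functions in all the remaining variables.

\begin{lemma}\label{lem:rank}
Let $h=(M_1\cdots M_r)_{1,1}$ for $w\times w$ matrices $M_i$ of polynomials, and let $\tau\subseteq[r]$. Suppose that the variables $\vu$ occur only in matrices $M_i$ with $i\in\tau$, and the variables $\vv$ only in those with $i\notin\tau$. Then $\rank_{\vu,\vv}(h)\le w^{2|\tau|}$.
\end{lemma}

\begin{proof}
For each $i\in\tau$ write $M_i=\sum_{a,b}(M_i)_{a,b}E_{a,b}$, where the $E_{a,b}$ are the matrix units, and expand the product. Each of the $w^{2|\tau|}$ terms is a product of entries that do not involve $\vv$, times an entry of a matrix product that does not involve $\vu$.
\end{proof}

\section{Lower bounds for read-$k$ oblivious ABPs}\label{sec:lb}

The lower bound proof of \cite{AFSSV} is already short. The variant below uses a single averaging argument in place of two. We state its rank estimate in a form that will also serve in Section~\ref{sec:unknown}.

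\begin{lemma}[\cite{FSTW16}]\label{lem:multiples}
Let $\vu,\vv$ be disjoint $m$-tuples of variables. Suppose that $h\neq0$ and that, for each $j\in[m]$, the substitution $u_j\mapsto v_j$ makes $h$ zero. Then $\rank_{\vu,\vv}(h)\ge2^m$.
\end{lemma}

\begin{proof}
Take $2m$ new variables $\xi_{j,0},\xi_{j,1}$, and for $\varepsilon\in\{0,1\}^m$ let $\xi_\varepsilon=(\xi_{1,\varepsilon_1},\dots,\xi_{m,\varepsilon_m})$. Consider the $2^m\times2^m$ matrix whose $(\varepsilon,\delta)$ entry is $h$ evaluated at $\vu=\xi_\varepsilon$, $\vv=\xi_{\mathbf 1-\delta}$. Its rank is at most $\rank_{\vu,\vv}(h)$. If $\varepsilon\ne\delta$, the two tuples agree in some coordinate, so the entry is zero. If $\varepsilon=\delta$, the entry is $h$ with its variables renamed, so it is non-zero. Hence the matrix has full rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
With indices modulo $n$, let
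\[
Q_n=\sum_{i=1}^n z_i\prod_{j=1}^n(x_j-y_{j+i}).
\]
This expression is a multilinear depth-$3$ circuit of size $O(n^2)$. Cut a width-$w$ read-$k$ oblivious ABP for $Q_n$ into $r=12k^2$ blocks. As there are $3n$ variables, the load is at most $\lceil n/(4k)\rceil\le n/(2k)$. Each $x_j$ therefore shares a block with at most $n/2$ variables.

Choose $i\in[n]$ and $\tau\subseteq[r]$ uniformly and independently. Call $j$ \emph{good} if $\tau$ contains the type of $x_j$ and is disjoint from the type of $y_{j+i}$. These two types are disjoint with probability at least $1/2$, and in that case $j$ is good with probability at least $4^{-k}$. Fix $i$ and $\tau$ with at least $n/(2\cdot4^k)$ good indices.

Set $z_i=1$ and the other $z$ variables to $0$, which leaves $h=\prod_j(x_j-y_{j+i})$. Let $\vu$ list the $x_j$, and $\vv$ the $y_{j+i}$, for good $j$. Lemmas~\ref{lem:multiples} and~\ref{lem:rank} give
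\[
2^{n/(2\cdot 4^k)}\le\rank_{\vu,\vv}(h)\le w^{2r}=w^{24k^2}.\qedhere
\]
\end{proof}

\section{Identity tests for read-$k$ oblivious ABPs}\label{sec:pit}

\subsection{From many variables to one variable per type}\label{sec:compress}

We first show that when the rank is small, one tuple of variables can be replaced by a small power of the other.

\begin{lemma}\label{lem:powers}
Let $\vu,\vv$ be disjoint tuples of variables of the same length. If $h\ne0$ and $\rank_{\vu,\vv}(h)\le R$, then for some $j\in[R]$ the substitution $\vu\mapsto\vv^j$ leaves $h$ non-zero.
\end{lemma}

\begin{proof}
Write $h=\sum_{i=1}^\rho p_i(\vu)q_i(\vv)$ with $\rho\le R$ minimal, so that the $p_i$ are linearly independent. After a change of basis in their span, we may assume that their lexicographically leading monomials satisfy $\mu_1<\dots<\mu_\rho$.

Let $P=(p_i(\vv^j))_{j,i\in[\rho]}$. The term of $\det P$ given by a permutation $\pi$ has leading monomial $\prod_i\mu_i(\vv)^{\pi(i)}$. If $i<i'$ and $\pi(i)>\pi(i')$, then exchanging $\pi(i)$ and $\pi(i')$ strictly increases this monomial. Only the identity permutation attains the maximum, and so $\det P\neq0$. Thus $P\cdot(q_1,\dots,q_\rho)^{T}$ is a non-zero vector, and its $j$-th entry is $h$ with $\vu$ replaced by $\vv^j$.
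\end{proof}

From now on let $R=w^{2k}$. Fix distinct $\beta_1,\dots,\beta_R\in\F$, and interpolate the first $R$ powers of $y$:
\[
G(y,t)=\sum_{j=1}^R y^j\prod_{i\in[R]\setminus\{j\}}\frac{t-\beta_i}{\beta_j-\beta_i}.
\]
Then $G(y,\beta_j)=y^j$ and $\deg G\le 2R$. The next lemma is the heart of the proof. In it, the \emph{seeds} $y_1,\dots,y_{kb}$ and the $t_\tau$, one for each type $\tau$, are new variables.

\begin{lemma}\label{lem:compress}
Given a layout $(X_1,\dots,X_r)$ on $X$ of load at most $b$, one can compute in polynomial time a map $c:X\to[kb]$ with the following property. If a non-zero polynomial $f$ over a field $\K\supseteq\F$ fits the layout, then $f$ remains non-zero under the substitution
\begin{equation}\label{eq:sub}
x\;\mapsto\;G\bigl(y_{c(x)},\,t_{\tau(x)}\bigr)\qquad(x\in X).
\end{equation}
Over $\K(y_1,\dots,y_{kb})$, the result fits the layout with blocks $X_i'=\{t_{\tau(x)}:x\in X_i\}$, which has load at most $r^{k-1}$.
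\end{lemma}

\begin{proof}
Each variable shares a block with fewer than $kb$ others. Greedy coloring therefore gives a map $c:X\to[kb]$ that is injective on every block.

Write $f=(M_1\cdots M_r)_{1,1}$, and carry out \eqref{eq:sub} inside the matrices, one type at a time. Suppose that the current polynomial $h$ is non-zero and that the next type is $\tau$. Let $\vu$ list the variables $x$ of type $\tau$, and let $\vv$ list their seeds $y_{c(x)}$.

The variables $\vu$ occur only in matrices $M_i$ with $i\in\tau$. For each such $i$, the block $X_i$ contains all of $\vu$, and any seed already present in $M_i$ came from a variable of $X_i$ outside $\vu$. Since $c$ is injective on $X_i$, the seeds in $\vv$ are distinct and none of them occurs in $M_i$. Lemma~\ref{lem:rank} now gives $\rank_{\vu,\vv}(h)\le R$. By Lemma~\ref{lem:powers}, $h$ stays non-zero under $\vu\mapsto\vv^j$ for some $j\in[R]$. This is the substitution \eqref{eq:sub} for the type $\tau$, followed by setting $t_\tau=\beta_j$. Hence $h$ stays non-zero when $t_\tau$ is left free, and we may go on to the next type.

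At the end, the entries of $M_i$ are polynomials in $X_i'$ and the seeds. The variable $t_\tau$ lies in $X'_i$ exactly when $i\in\tau$, so the sets $X_i'$ form a layout. A type containing $i$ can be written as $\{i,i_2,\dots,i_k\}$, with repetitions allowed, so $|X_i'|\le r^{k-1}$.
\end{proof}

\subsection{Identity testing when the order is known}\label{sec:known}

The load that Lemma~\ref{lem:compress} leaves behind is bounded in terms of the number of blocks alone. Algorithm~\ref{alg:pit} alternates the lemma with halving that number.

\begin{algorithm}[ht]
\caption{: Hitting set for read-$k$ oblivious ABPs with a given reading order}\label{alg:pit}
\begin{algorithmic}[1]
\State Cut the ABP into $2^\ell$ blocks, where $\ell=\lfloor(\log n)/k\rfloor$.
\State Apply Lemma~\ref{lem:compress} with $b=\lceil kn/2^\ell\rceil$.
\For{$r=2^\ell,2^{\ell-1},\dots,2$}
\State Replace the current layout $(X_1,\dots,X_r)$ by $(X_1\cup X_2,\dots,X_{r-1}\cup X_r)$.
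\State Apply Lemma~\ref{lem:compress} with $b=2r^{k-1}$, using new seeds and new variables $t_\tau$.
\EndFor
\State Let $\cG:\F^s\to\F^n$ be the composition of the $\ell+1$ substitutions.
\State \Return $\cH=\cG(\Gamma^s)$, where $\Gamma\subseteq\F$ has $knd(2R)^{\ell+1}+1$ elements.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The layouts and colorings in Algorithm~\ref{alg:pit} are determined by the reading order, so $\cH$ does not depend on the edge labels. Let $f\ne0$ be computed by an ABP with that order.

We claim that at each stage the current polynomial is non-zero and fits the current layout, over the field generated by $\F$ and the seeds used so far. This holds after cutting. It is preserved by merging, since we can multiply adjacent matrices. It is preserved by Lemma~\ref{lem:compress}, which applies inside the loop because a union of two blocks of size at most $r^{k-1}$ has size at most $2r^{k-1}$. Consequently $f\circ\cG\ne0$. Each substitution multiplies the total degree by at most $2R$, so $\deg(f\circ\cG)<|\Gamma|$, and $f$ is non-zero at some point of $\cH$.

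It remains to count. The last layout has one block, hence one variable. The inputs of $\cG$ are this variable and the seeds, so
\[
s=1+k\left\lceil\frac{kn}{2^\ell}\right\rceil+\sum_{i=1}^{\ell}2k\cdot2^{i(k-1)}.
\]
Since $n^{1/k}/2<2^\ell\le n^{1/k}$, we get $s=O(k^2n^{1-1/k})$ for $k\ge2$, and $s=O(\log n)$ for $k=1$. Moreover $(2R)^{\ell+1}\le 2n\,w^{2k+2\log n}$, so $|\Gamma|\le(nwd)^{O(k+\log n)}$. Therefore
\[
|\cH|\le|\Gamma|^s\le(nwd)^{O(k^3n^{1-1/k}\log n+\log^2n)}.
\]
Each point of $\cH$ is computed by $O(n\log n)$ evaluations of $G$, so the construction time obeys the same bound. The white-box test reads off the order and evaluates the ABP on $\cH$.
\end{proof}

\begin{remark}
The degree reduction of \cite{FS13} saves a logarithmic factor in the exponent. After each substitution, every original variable is a polynomial in the seeds and in one current variable $t$. The proof of Lemma~\ref{lem:compress} shows non-vanishing at a point where all current variables lie in $\{\beta_1,\dots,\beta_R\}$. We may therefore reduce each of these polynomials modulo $\prod_j(t-\beta_j)$, preserving both non-vanishing and the layout. All individual degrees of $\cG$ are then at most $R^2$, so $|\Gamma|=kndR^2+1$ suffices, and $|\cH|\le(ndw^k)^{O(k^2n^{1-1/k}+\log n)}$.
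\end{remark}

\subsection{Identity testing when the order is unknown}\label{sec:unknown}

Without the order we can compute neither the coloring nor the types. We replace the coloring by linear forms that are independent on every small set, and we show that only a few variables of each type need to be left free.

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Let $r=\lfloor n^{1/(k+1)}\rfloor$ and $b=\lceil kn/r\rceil$. Fix distinct $\alpha_1,\dots,\alpha_n\in\F$, and define linear forms in $\vy=(y_1,\dots,y_{kb})$ by
\[
a_j=\sum_{i=1}^{kb}\alpha_j^{\,i-1}y_i\qquad(j\in[n]).
\]
By the Vandermonde determinant, any $kb$ or fewer of these forms are linearly independent. For $S\subseteq[n]$, let $\cG_S$ be the substitution that keeps $x_j$ for $j\in S$ and sends $x_j\mapsto a_j$ for $j\notin S$.

Let $f\neq0$ be computed by an ABP as in the theorem, and cut the ABP into $r$ blocks. Choose an inclusion-minimal $S$ with $h:=f\circ\cG_S\ne0$; one exists because $f\circ\cG_{[n]}=f$. We claim that
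\begin{equation}\label{eq:support}
|S|\le\sigma:=\lfloor2kr^k\log w\rfloor .
\end{equation}
Fix a type $\tau$. Let $A=\{j\in S:\tau(x_j)=\tau\}$, and let $U\supseteq A$ be the set of indices of the variables in $\bigcup_{i\in\tau}X_i$. Since $|U|\le kb$, after an invertible linear change of $\vy$ we may assume that the forms $a_j$, $j\in U$, are distinct variables. Put $\vu=(x_j)_{j\in A}$ and $\vv=(a_j)_{j\in A}$.

Apply $\cG_S$ inside the block matrices. The variables $\vu$ occur only in matrices $M_i$ with $i\in\tau$. These matrices involve only the $x_j$ with $j\in U\cap S$ and the $a_j$ with $j\in U\setminus S$, so they do not involve $\vv$. On the other hand, by the minimality of $S$, each substitution $x_j\mapsto a_j$ with $j\in A$ makes $h$ zero. Lemmas~\ref{lem:multiples} and~\ref{lem:rank} give
\[
2^{|A|}\le\rank_{\vu,\vv}(h)\le w^{2k}.
\]
There are at most $r^k$ types, and \eqref{eq:support} follows.

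Take $\Gamma\subseteq\F$ of size $knd+1$, and let $\cH$ be the union of the sets $\cG_S(\Gamma^{|S|+kb})$ over all $S$ of size at most $\sigma$. This set does not depend on the reading order, and it hits $f$ because $\deg h\le knd$. Its size is at most $(n+1)^\sigma(knd+1)^{\sigma+kb}$, and $\sigma+kb=O(k^2n^{1-1/(k+1)}\log w)$. Each point is computed in time polynomial in $k$ and $n$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

Subexponential identity testing for read-$k$ oblivious ABPs requires very little information about the reading order. Knowing which variables share a block gives the exponent $1-1/k$, and knowing nothing gives $1-1/(k+1)$. Can the first exponent be attained without the order?

The larger question raised in \cite{AFSSV}, whether read-$k$ programs can be tested nearly as fast as ROABPs, remains open. Our bound stops at $n^{1-1/k}$ because a block can contain on the order of $r^{k-1}$ types, each with a seed of its own. For $k=2$ this gives the same exponent $1/2$ as the original proof, and any improvement there would be interesting.

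\begin{thebibliography}{AGKS15}

\bibitem[AFSSV18]{AFSSV}
M.~Anderson, M.~A. Forbes, R.~Saptharishi, A.~Shpilka, and B.~L. Volk.
Identity testing and lower bounds for read-$k$ oblivious algebraic branching programs.
\emph{ACM Trans. Comput. Theory}, 10(1), Article 3, 2018. arXiv:1511.07136.

\bibitem[AGKS15]{AGKS15}
M.~Agrawal, R.~Gurjar, A.~Korwar, and N.~Saxena.
Hitting-sets for ROABP and sum of set-multilinear circuits.
\emph{SIAM J. Comput.}, 44(3):669--697, 2015.

\bibitem[ASS13]{ASS13}
M.~Agrawal, C.~Saha, and N.~Saxena.
Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas.
In \emph{STOC}, 2013.

\bibitem[BJS01]{BJS01}
P.~Beame, T.~S. Jayram, and M.~Saks.
Time-space tradeoffs for branching programs.
\emph{J. Comput. Syst. Sci.}, 63(4):542--572, 2001.

\bibitem[BRS93]{BRS93}
A.~Borodin, A.~A. Razborov, and R.~Smolensky.
On lower bounds for read-$k$-times branching programs.
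\emph{Computational Complexity}, 3:1--18, 1993.

\bibitem[FS12]{FS12}
M.~A. Forbes and A.~Shpilka.
On identity testing of tensors, low-rank recovery and compressed sensing.
In \emph{STOC}, 2012.

\bibitem[FS13]{FS13}
M.~A. Forbes and A.~Shpilka.
Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs.
In \emph{FOCS}, pages 243--252, 2013. arXiv:1209.2408.

\bibitem[FSS14]{FSS14}
M.~A. Forbes, R.~Saptharishi, and A.~Shpilka.
Hitting sets for multilinear read-once algebraic branching programs, in any order.
In \emph{STOC}, pages 867--875, 2014. arXiv:1309.5668.

\bibitem[FSTW16]{FSTW16}
M.~A. Forbes, A.~Shpilka, I.~Tzameret, and A.~Wigderson.
Proof complexity lower bounds from algebraic circuit complexity.
arXiv:1606.05050, 2016.

\bibitem[GKST15]{GKST15}
R.~Gurjar, A.~Korwar, N.~Saxena, and T.~Thierauf.
Deterministic identity testing for sum of read-once oblivious arithmetic branching programs.
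In \emph{CCC}, pages 323--346, 2015.

\bibitem[GR08]{GR08}
A.~Gabizon and R.~Raz.
Deterministic extractors for affine sources over large fields.
\emph{Combinatorica}, 28(4):415--440, 2008.

\bibitem[GV17]{GV17}
R.~Gurjar and B.~L. Volk.
Pseudorandom bits for oblivious branching programs.
arXiv:1708.02054, 2017.

\bibitem[INW94]{INW94}
R.~Impagliazzo, N.~Nisan, and A.~Wigderson.
Pseudorandomness for network algorithms.
In \emph{STOC}, pages 356--364, 1994.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Computational Complexity}, 13(1--2):1--46, 2004.

\bibitem[KS26]{KS26}
N.~Kaplan and A.~Shpilka.
Polynomial identity testing for read-4 arithmetic formulas.
In \emph{CCC}, 2026. ECCC TR26-076.

\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC}, pages 410--418, 1991.

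\bibitem[Nis92]{Nis92}
N.~Nisan.
Pseudorandom generators for space-bounded computation.
\emph{Combinatorica}, 12(4):449--461, 1992.

\bibitem[Oko91]{Oko91}
E.~A. Okolnishnikova.
Lower bounds on the complexity of realization of characteristic functions of binary codes by branching programs.
\emph{Metody Diskretnogo Analiza}, 51:61--83, 1991.

\bibitem[SV15]{SV15}
A.~Shpilka and I.~Volkovich.
Read-once polynomial identity testing.
\emph{Computational Complexity}, 24(3):477--532, 2015.

\bibitem[Tha98]{Tha98}
J.~S. Thathachar.
On separating the read-$k$-times branching program hierarchy.
In \emph{STOC}, pages 653--662, 1998.

\end{thebibliography}

\end{document}
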